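\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problemintro}{Problem}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\rx}{\rtimes_{\lambda}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}

\title[Intermediate subalgebras without averaging]{Intermediate subalgebras of reduced crossed products without averaging}
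\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a discrete group $\Gamma$ with the approximation property act on a unital C*-algebra $A$. Kennedy and Ursu showed that if the action is pointwise residually properly outer, then all C*-algebras between $A$ and the reduced crossed product come from partial subactions. We give a short proof of their theorem that uses neither C*-convexity nor averaging. It rests on the scalar Hahn--Banach theorem and the defining properties of the injective envelope. We also give short proofs of their two converse theorems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A Galois theory for an inclusion of operator algebras describes the algebras that lie between the two in terms of simpler data. For crossed products, one hopes that the data can be read from the dynamics.

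Consider an action $\alpha : \Gamma \curvearrowright A$, where $\Gamma$ is a discrete group and $A$ is a unital C*-algebra, and write $A \rx \Gamma$ for the reduced crossed product. Restricting the automorphisms $\alpha_g$ to a compatible family of ideals produces a \emph{partial subaction} of $\alpha$. Its reduced crossed product $B$ is an \emph{intermediate C*-algebra}, that is,
\[ A \subseteq B \subseteq A \rx \Gamma. \]

\begin{problemintro}
\label{problem:main}
For which actions do the partial subactions account for all intermediate C*-algebras?
\end{problemintro}

For simple $A$, partial subactions amount to subgroups. Outer actions on simple C*-algebras were treated by Landstad, Olesen and Pedersen \cite{LOP} for abelian groups, by Izumi \cite{Izu} for finite groups, and by Cameron and Smith \cite{CS} for all discrete groups. For commutative $A$, Brown, Exel, Fuller, Pitts and Reznikoff \cite[Corollary~5.8]{BEFPR} treated free actions of groups with the approximation property. For general $A$, Problem~\ref{problem:main} is addressed by the main theorem of Kennedy and Ursu \cite{KU}. Our purpose is to give a simpler proof of it.

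\begin{thmintro}[Kennedy--Ursu]
\label{thm:main}
Suppose that $\Gamma$ is a discrete group with the approximation property, $A$ is a unital C*-algebra and $\alpha : \Gamma \curvearrowright A$ is an action. Suppose also that $\alpha$ is pointwise residually properly outer, or that $|\Gamma| \leq 2$. Then each C*-algebra $B$ with $A \subseteq B \subseteq A \rx \Gamma$ is the reduced crossed product of a partial subaction of $\alpha$.
\end{thmintro}

The difficulty is to show that $B$ contains the terms $b_g \lambda_g$ of the Fourier series of each $b \in B$. In \cite[Section~3]{KU} this takes four steps. The first is Magajna's separation theorem for absolutely $A$-convex sets \cite{Mag}. The second refines that theorem so that the separating map is multiplicative on $A$. The third is an averaging result for elements with two Fourier terms, which uses polar decomposition and central summands in an injective envelope. The fourth iterates the averaging with control of norms. Kwa\'sniewski and Meyer \cite{KM} have recently obtained a Galois correspondence for Fell bundles with simple unit fibre. They work with bimodules rather than convex sets, but still rely on Magajna's theorem and its refinement. The earlier argument in \cite{CS} uses averaging in the bidual and direct integrals.

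The proof in Section~\ref{sec:sufficient} replaces all four steps by one computation. A scalar functional that vanishes on $B$ determines two projections $p$ and $q$ commuting with $A$. We examine the C*-algebra $\ca(A,pqp)$ one irreducible representation $\pi$ at a time. Irreducibility helps twice. It makes $\pi(pqp)$ a scalar, so that the range of $\pi$ is a quotient of $A$. It also forces any intertwiner in the injective envelope of that quotient to be a multiple of a unitary, so that the definition of residual proper outerness applies directly. The outcome is an exact identity, \eqref{eq:key} below, which disposes of all the unwanted Fourier terms at once.

The idea of mapping into the injective envelope of a quotient of $A$, where proper outerness annihilates the images of the $\lambda_g$, is taken from \cite[Lemma~3.5]{KU}; see also Zarikian's work on pseudo-expectations \cite{Zar}. An operator commuting with $A$ is also made scalar in \cite[Proposition~3.4]{KU}, by passing to a fibre over its spectrum. Extending irreducible representations is a familiar way to study ideals in crossed products \cite{AS,Bry}, and projections onto cyclic subspaces are a standard tool for reflexive bimodules. Our contribution is the way these are combined. We do not reprove the averaging theorem of \cite{KU}, which carries norm information that Theorem~\ref{thm:main} does not need.

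Kennedy and Ursu also proved two converses. For completeness, we give short proofs of both in Section~\ref{sec:necessary}, which plays no part in the proof of Theorem~\ref{thm:main}. For an ideal $K$ of $A$, the \emph{rigid stabilizer} $\Gamma_K$ is the group of those $g \in \Gamma$ for which $\alpha_g(K) = K$ and the induced automorphism of $A/K$ is quasi-inner.

\begin{thmintro}[Kennedy--Ursu]
\label{thm:converse}
Suppose that a discrete group $\Gamma$ acts on a unital C*-algebra $A$, and that $|\Gamma_K| \geq 3$ for some proper ideal $K$. Then some intermediate C*-algebra does not come from a partial subaction.
\end{thmintro}

\begin{thmintro}[Kennedy--Ursu]
\label{thm:commutative}
Suppose that a discrete group $\Gamma$ acts on a compact Hausdorff space $X$, and put $A = \rC(X)$. If $|\Gamma| \leq 2$, or if the action is free and $\Gamma$ has the approximation property, then all intermediate C*-algebras come from partial subactions. If $|\Gamma| \geq 3$ and the action is not free, then some intermediate C*-algebra does not.
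\end{thmintro}

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $\alpha$ is an action of a discrete group $\Gamma$ on a unital C*-algebra $A$. Ideals are closed and two-sided, tensor products are minimal, and ``ucp'' means unital and completely positive. We make no countability or separability assumptions.

\subsection{Crossed products and partial subactions}

We denote the canonical unitaries in $A \rx \Gamma$ by $\lambda_g$, so that $\lambda_g a = \alpha_g(a) \lambda_g$, and the canonical faithful conditional expectation onto $A$ by $E$. The Fourier coefficients $b_g = E(b\lambda_g^*)$ depend continuously on $b \in A \rx \Gamma$ and determine $b$. We call a subspace $M \subseteq A \rx \Gamma$ \emph{Fourier closed} if $b_g \lambda_g \in M$ for all $b \in M$ and $g \in \Gamma$.

\begin{definition}
\label{def:partial}
A \emph{partial subaction} of $\alpha$ is given by ideals $(I_g)_{g \in \Gamma}$ of $A$ such that
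\[ I_e = A, \qquad \alpha_g(I_{g^{-1}}) = I_g, \qquad \alpha_g(I_{g^{-1}} \cap I_h) \subseteq I_{gh} \qquad (g,h \in \Gamma). \]
Its \emph{reduced crossed product} is the closure of $\sum_g I_g \lambda_g$ in $A \rx \Gamma$.
\end{definition}

This is the convention of \cite{KU}. Since $E$ is faithful, it agrees with the abstract reduced crossed product of the partial action $(\alpha_g|_{I_{g^{-1}}})_g$; see \cite[Chapter~19]{Exe}. By continuity of the coefficients, the reduced crossed product of a partial subaction is Fourier closed.

\subsection{The approximation property}

For finitely supported $\varphi : \Gamma \to \C$, let $m_\varphi$ be the finite rank map on $\ca_\lambda(\Gamma)$ with $m_\varphi(\lambda_g) = \varphi(g)\lambda_g$. As in \cite{KU,Suz}, we use the \emph{approximation property} of Haagerup and Kraus \cite{HK} in the following form: there is a net $(\varphi_i)$ of finitely supported functions with $m_{\varphi_i} \otimes \id \to \id$ pointwise in norm on $\ca_\lambda(\Gamma) \otimes \B(\ell^2)$. We need one well-known consequence \cite[Proposition~3.4]{Suz}, and recall the argument.

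\begin{lemma}
\label{lem:ap}
If $\Gamma$ has the approximation property, then $\sum_g \varphi_i(g) b_g \lambda_g \to b$ in norm for each $b \in A \rx \Gamma$.
\end{lemma}

\begin{proof}
The convergence $m_{\varphi_i} \otimes \id \to \id$ holds on $\ca_\lambda(\Gamma) \otimes D$ for every C*-algebra $D$, since each element involves only a separable subalgebra of $D$, which embeds in $\B(\ell^2)$. By Fell's absorption principle \cite[Proposition~4.1.7]{BO}, the formula $\delta(a\lambda_g) = \lambda_g \otimes a\lambda_g$ defines an isometric *-homomorphism on $A \rx \Gamma$. Now
\[ \delta\Big(\sum_g \varphi_i(g) b_g \lambda_g\Big) = (m_{\varphi_i} \otimes \id)(\delta(b)) \to \delta(b). \qedhere \]
\end{proof}

\subsection{Injective envelopes and residual proper outerness}

A unital C*-algebra is \emph{injective} if ucp maps into it extend along inclusions of operator systems. Arveson's extension theorem says that $\B(H)$ is injective. Recall also that a ucp map which is multiplicative on a C*-subalgebra is a bimodule map over that subalgebra \cite[Proposition~1.5.7]{BO}.

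Hamana's \emph{injective envelope} of a unital C*-algebra $D$ is the injective C*-algebra $I(D) \supseteq D$ for which the inclusion is \emph{essential}: a ucp map on $I(D)$ is completely isometric as soon as it is so on $D$. Each automorphism of $D$ extends to exactly one automorphism of $I(D)$. See \cite{Ham79a,Ham79b}.

\begin{definition}[{\cite[Section~2.3]{KU}}]
An automorphism of $D$ is \emph{quasi-inner} if its extension to $I(D)$ is inner. It is \emph{properly outer} if the extension is not inner on any nonzero invariant central summand of $I(D)$. An automorphism $\sigma$ of $A$ is \emph{residually properly outer} if it induces a properly outer automorphism of $A/K$ whenever $K$ is a proper ideal with $\sigma(K) = K$. The action $\alpha$ is \emph{pointwise residually properly outer} if $\alpha_g$ is residually properly outer for all $g \neq e$.
\end{definition}

\section{Sufficiency of pointwise residual proper outerness}
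\label{sec:sufficient}

This section contains the proof of Theorem~\ref{thm:main}. We first note what the hypothesis says about an irreducible representation. We then show that closed $A$-bimodules are Fourier closed, and finally read off the partial subaction.

The first paragraph of the next proof verifies an easy case of Hamana's result that a prime C*-algebra has trivial commutant in its injective envelope \cite{Ham79a,Ham81}.

\begin{lemma}
\label{lem:intertwiner}
Let $\sigma$ be a residually properly outer automorphism of $A$, and let $\pi : A \to \B(H_\pi)$ be an irreducible representation. If $r \in I(\pi(A))$ satisfies $r\pi(a) = \pi(\sigma(a))r$ for all $a \in A$, then $r = 0$.
\end{lemma}

\begin{proof}
Put $D = \pi(A)$, and extend the inclusion $D \subseteq \B(H_\pi)$ to a ucp map $\kappa : I(D) \to \B(H_\pi)$. This is a $D$-bimodule map, and it is injective by essentiality. If $z \in I(D)$ commutes with $D$, then $\kappa(z) \in D' = \C 1$, so $z$ is a scalar.

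The relation satisfied by $r$ and its adjoint $\pi(a)r^* = r^*\pi(\sigma(a))$ show that $r^*r$ and $rr^*$ commute with $D$. Hence both equal $\|r\|^2 1$. If $r \neq 0$, then $u = r/\|r\|$ is a unitary in $I(D)$ with $\pi \circ \sigma = \Ad u \circ \pi$. Thus $\sigma(\ker \pi) = \ker \pi$, and $\sigma$ induces a quasi-inner automorphism of $A/\ker\pi \cong D$, contrary to the hypothesis.
\end{proof}

\begin{proposition}
\label{prop:bimodule}
If $\alpha$ is pointwise residually properly outer, then every norm-closed $A$-bimodule $M \subseteq A \rx \Gamma$ is Fourier closed.
\end{proposition}

\begin{proof}
It suffices to prove that $E(M) \subseteq M$, since this can then be applied to each of the closed $A$-bimodules $M\lambda_g^*$. Fix $b \in M$ and a bounded functional $f$ on $A \rx \Gamma$ that vanishes on $M$. By the Hahn--Banach theorem, we need only show that $f(E(b)) = 0$.

Since $f$ is a linear combination of states, there is a faithful unital representation $A \rx \Gamma \subseteq \B(H)$ in which $f(x) = \langle x\xi, \eta \rangle$ for some $\xi,\eta \in H$. Let $p, q \in A'$ be the projections onto $\overline{A\eta}$ and $\overline{A\xi}$ respectively. As $f$ vanishes on $AbA$, we have
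\[ pbq = 0. \]

Put $c = pqp$, and let $\pi$ be any irreducible representation of $C = \ca(A,c)$. The element $c$ is central in $C$, so $\pi(c)$ is a scalar. Hence $\pi(C) = \pi(A)$, and $\pi|_A$ is irreducible. By injectivity, $\pi$ extends to a ucp map $\psi : \B(H) \to I(\pi(A))$, which is a $C$-bimodule map. We claim that
\begin{equation}
\label{eq:key}
\psi(pxqp) = \pi(E(x)c) \qquad \text{for all } x \in A \rx \Gamma.
\end{equation}
Both sides are bounded left $A$-module maps in $x$, so we may assume that $x = \lambda_g$. For $g = e$, both sides equal $\pi(c)$. For $g \neq e$, the operator $y = p\lambda_g qp$ satisfies $ya = \alpha_g(a)y$ for $a \in A$. Therefore $\psi(y)\pi(a) = \pi(\alpha_g(a))\psi(y)$, and $\psi(y) = 0$ by Lemma~\ref{lem:intertwiner}. This proves the claim.

Taking $x = b$ in \eqref{eq:key} gives $\pi(E(b)c) = 0$. Since $\pi$ was arbitrary, $E(b)c = 0$. Since $c = (pq)(pq)^*$, it follows that $E(b)pq = 0$. Thus
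\[ f(E(b)) = \langle E(b)q\xi, p\eta \rangle = \langle E(b)pq\,\xi, \eta \rangle = 0. \qedhere \]
\end{proof}

What remains is routine, and goes as in \cite{KU}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $B$ is Fourier closed. If $|\Gamma| \leq 2$, this is because $b_e \in A \subseteq B$ and $b - b_e \in B$ for all $b \in B$. Otherwise it follows from Proposition~\ref{prop:bimodule}.

Put $I_g = \{a \in A : a\lambda_g \in B\}$. Then $I_e = A$, and each $I_g$ is an ideal because $B$ is a closed $A$-bimodule. The identities
\[ \alpha_g(a)\lambda_g = (a^*\lambda_{g^{-1}})^* \qquad \text{and} \qquad \alpha_g(aa')\lambda_{gh} = (\alpha_g(a)\lambda_g)(a'\lambda_h) \]
show that $\alpha_g(I_{g^{-1}}) = I_g$ and $\alpha_g(I_{g^{-1}} I_h) \subseteq I_{gh}$. The product of two ideals is their intersection, so $(I_g)_g$ is a partial subaction. Its reduced crossed product is contained in $B$ by construction. Conversely, if $b \in B$, then $b_g \in I_g$ for all $g$, so $b$ lies in the closure of $\sum_g I_g\lambda_g$ by Lemma~\ref{lem:ap}.
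\end{proof}

\begin{remark}
\label{rem:primitive}
The outerness hypothesis entered only in the last sentence of the proof of Lemma~\ref{lem:intertwiner}. So it is enough to assume that $\Gamma_K = \{e\}$ for every \emph{primitive} ideal $K$. When $A = \rC(X)$, these groups are the point stabilizers, and the assumption says exactly that the action on $X$ is free.
\end{remark}

\section{Obstructions to a Galois correspondence}
\label{sec:necessary}

To prove Theorem~\ref{thm:converse} and the second half of Theorem~\ref{thm:commutative}, it is enough to find an intermediate C*-algebra that is not Fourier closed.

\subsection{The noncommutative case}

We keep the reduction and the division into two cases from \cite[Section~4.1]{KU}, as well as the algebras of the form $A + J$ and the ideals $J_g$ used below. A dimension count then settles the first case, and a cubic identity settles the second, with no further subcases.

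Extend $\alpha$ to $I(A)$. As in \cite{KU}, we use two further facts about injective envelopes.
\begin{enumerate}
\item[(F1)] For any action of a discrete group $\Gamma$ on $A$, every nonzero ideal of $I(A) \rx \Gamma$ has nonzero intersection with $A \rx \Gamma$. Indeed, the inclusion of the latter algebra in the former is essential \cite[Theorem~3.4]{Ham85}.
\item[(F2)] The algebra $I(A)$ is monotone complete, hence an AW*-algebra \cite[Chapter~8]{SW}. In particular, the left annihilator of any subset is $I(A)q$ for a unique projection $q$, and each central unitary has a central unitary square root.
\end{enumerate}
If $\alpha_g = \Ad u_g$ for a unitary $u_g \in I(A)$, we put $w_g = u_g^*\lambda_g$. This unitary commutes with $I(A)$, and therefore also with $\lambda_g = u_g w_g$. We assume below that $A \neq 0$.

\begin{proposition}
\label{prop:cyclic}
Suppose that $\Gamma = \langle t \rangle$ has order at least $3$, possibly infinite, and that $\alpha_t$ is quasi-inner. Then some intermediate C*-algebra is not Fourier closed.
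\end{proposition}

\begin{proof}
Choose a character of $\Gamma$ whose value $\zeta$ at $t$ satisfies $\zeta^2 \neq 1$. Let $\gamma$ be the corresponding dual automorphism of $I(A) \rx \Gamma$, which fixes $I(A)$ and sends $\lambda_t$ to $\zeta\lambda_t$. The unitary $w_t$ is central and $\gamma(w_t) = \zeta w_t$. Choose $f \in \rC(\T)$ with $f(w_t) \neq 0$ and with support so small that its rotations by $1,\zeta,\zeta^2$ are disjoint. If $L$ is the ideal of $I(A) \rx \Gamma$ generated by $f(w_t)$, then $L$, $\gamma(L)$ and $\gamma^2(L)$ are mutually orthogonal.

By (F1), the ideal $J = L \cap (A \rx \Gamma)$ is nonzero. Multiplying by a suitable $\lambda_g$, we find $b \in J$ with $b_t \neq 0$. If the intermediate C*-algebra $A + J$ were Fourier closed, then $J$ would contain $x = a + b_t\lambda_t$ for some $a \in A$. The nonzero elements $x$, $\gamma(x)$ and $\gamma^2(x)$ would lie in mutually orthogonal ideals, and so be linearly independent. But all three belong to the span of $a$ and $b_t\lambda_t$.
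\end{proof}

\begin{proposition}
\label{prop:klein}
Suppose that $\Gamma = \{e,s,t,st\} \cong (\Z/2\Z)^2$, and that $\alpha_s$ and $\alpha_t$ are quasi-inner. Then some intermediate C*-algebra is not Fourier closed.
\end{proposition}

\begin{proof}
Let $g \in \{s,t\}$. Since $u_g^2$ is central, (F2) allows us to assume that $u_g^2 = 1$. Then $w_g = u_g\lambda_g$ and $w_g^2 = 1$. The set $J_g = \{a \in A : au_g \in A\}$ is an ideal of $A$, because $Au_g = u_gA$. We first show that $J_s \cap J_t \neq 0$.

If $p \in I(A)$ is a nonzero central projection, then $I(A)p(1 + w_g)$ is a nonzero ideal of $I(A) \rx \langle g \rangle = I(A) + I(A)w_g$. By (F1), there is a nonzero $a \in I(A)p$ with $a + au_g\lambda_g \in A \rx \langle g \rangle$. That is,
\begin{equation}
\label{eq:meets}
J_g \cap I(A)p \neq 0.
\end{equation}
In particular $J_t \neq 0$, so the left annihilator of $J_t$ is $I(A)q$ for a projection $q \neq 1$. By uniqueness, $q$ commutes with the unitaries of $A$. Thus $\Ad(1 - 2q)$ extends $\id_A$, so it is the identity and $q$ is central. By \eqref{eq:meets}, $J_s$ contains a nonzero element of $I(A)(1-q)$. This element does not annihilate $J_t$, and hence $J_s \cap J_t \neq 0$.

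Now put $h = w_s + w_t$ and $z = (w_sw_t)^2$. As $(st)^2 = e$, we have $z \in I(A)$, and so $z = w_szw_s = (w_tw_s)^2$. Therefore $w_sw_tw_s = zw_t$ and $w_tw_sw_t = zw_s$, which gives
\[ h^3 = (3 + z)h. \]
It follows that $I(A) + I(A)h + I(A)h^2$ is a *-algebra. Let $D$ be its closure. The element $h^2$ is supported on $\{e,st\}$, so the Fourier coefficients of every $x \in D$ satisfy $x_su_s = x_tu_t$. For nonzero $a \in J_s \cap J_t$, the intermediate C*-algebra $D \cap (A \rx \Gamma)$ therefore contains $ah = au_s\lambda_s + au_t\lambda_t$, but not $au_s\lambda_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
A group of exponent $2$ is abelian, so $\Gamma_K$ has a subgroup $\Lambda$ that is either cyclic of order at least $3$ or isomorphic to $(\Z/2\Z)^2$. One of the two propositions yields a C*-algebra $B$ between $A/K$ and $(A/K) \rx \Lambda$ that is not Fourier closed. The surjection $\rho : A \rx \Lambda \to (A/K) \rx \Lambda$ satisfies $\rho(b_g\lambda_g) = \rho(b)_g\lambda_g$. Hence $\rho^{-1}(B) \subseteq A \rx \Lambda \subseteq A \rx \Gamma$ is an intermediate C*-algebra that is not Fourier closed.
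\end{proof}

\subsection{The commutative case}

Only stabilizers of order $2$ require a new argument. For these we use the relative commutant of a rank one projection.

\begin{proof}[Proof of Theorem~\ref{thm:commutative}]
The first assertion follows from Theorem~\ref{thm:main} and Remark~\ref{rem:primitive}. For the second, choose $x \in X$ with nontrivial stabilizer $\Gamma_x$. If $|\Gamma_x| \geq 3$, apply Theorem~\ref{thm:converse} with $K = \rC_0(X \setminus \{x\})$.

Otherwise $\Gamma_x = \{e,t\}$, and we can choose $r \in \Gamma \setminus \Gamma_x$. Let $\pi$ be the regular representation of $\rC(X) \rx \Gamma$ on $\ell^2(\Gamma)$ at $x$, given by $\pi(f)\delta_g = f(gx)\delta_g$ and $\pi(\lambda_h)\delta_g = \delta_{hg}$. Put $\xi = \delta_e - \delta_t$ and
\[ B = \{ b \in \rC(X) \rx \Gamma : \pi(b)\xi \in \C\xi \text{ and } \pi(b)^*\xi \in \C\xi \}. \]
This is a C*-algebra, and it contains $\rC(X)$ because $tx = x$. Neither $r^{-1}x$ nor $tr^{-1}x$ equals $x$, so there is $f \in \rC(X)$ that vanishes at these points and has $f(x) = 1$. Then $b = (\lambda_r + \lambda_{rt})f$ satisfies $\pi(b)\xi = \pi(b)^*\xi = 0$, so $b \in B$. However, its Fourier term $b_r\lambda_r = \lambda_r f$ sends $\xi$ to $\delta_r - \delta_{rt} \notin \C\xi$. Thus $B$ is not Fourier closed.
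\end{proof}

\end{document}
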